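\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{art}[prop]{}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\Ical}{\mathscr I}
\newcommand{\Ufrak}{\mathfrak U}
\newcommand{\kcirc}{{K^\circ}}
\newcommand{\trop}{{\rm trop}}
\newcommand{\red}{{\rm red}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Torus actions on rigid analytic varieties \\ and the classification of proper toric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the proper normal rigid analytic varieties of dimension $n$ with a faithful action of an $n$-dimensional affinoid torus, over an algebraically closed field of any characteristic. They are the quotients of toric varieties by suitable lattices, and they are toric varieties as soon as there is a fixed point. The proof rests on two results about arbitrary torus actions: invariant affinoid open subsets cover the variety, and on a proper variety the action extends to the full torus.
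\end{abstract}

\tableofcontents

\section{Introduction}

The classification of normal toric varieties by fans \cite{KKMS} depends on Sumihiro's theorem \cite{Sum}: a normal algebraic variety with a torus action is a union of invariant affine open subsets. One may ask what remains of this when the variety and the action are only analytic.

Over the complex numbers, the answer is known for manifolds. Ishida and Karshon \cite{IK} showed that a compact connected complex $n$-fold with a faithful holomorphic action of $(S^1)^n$ is a toric variety if there is a fixed point. This answered a question of Buchstaber and Panov. Ishida \cite{Ish} then classified compact complex manifolds with a maximal torus action. They are quotients of toric varieties, and they include the non-K\"ahler manifolds of L\'opez de Medrano--Verjovsky, Meersseman and Bosio (see \cite{Mee}, \cite{Bos}, \cite{Bat}).

In this paper we solve the corresponding problem over an algebraically closed, complete, non-trivially valued non-archimedean field $K$. Let $T$ be the analytification of the split torus of rank $n$. The role of $(S^1)^n$ is played by the affinoid torus $S=\{|t_1|=\dots=|t_n|=1\}\subset T$. Non-algebraic proper varieties of dimension $n$ with a faithful $S$-action have long been known. Analytic tori \cite{Ger} and diagonal Hopf varieties \cite{Mus}, \cite{Vos} are examples. To our knowledge, there was neither a classification in arbitrary dimension nor an analogue of Sumihiro's theorem.

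The complex proofs use averaging over the compact torus and the flows of vector fields. Neither is available over $K$. On the algebraic side, the closest result is due to Gubler and Soto \cite{GS}, who proved Sumihiro's theorem and the classification by fans for normal toric varieties over a valuation ring of rank one. Alper, Hall and Rydh \cite{AHR} proved an \'etale local form of Sumihiro's theorem for algebraic spaces, without normality. These results start from an algebraic action. For a rigid variety, the action need not extend to a given formal model, and the special fibre of a model is seldom normal.

By a \emph{rigid variety} we mean a reduced separated rigid analytic space over $K$. After some preliminaries in \S\ref{sec:prelim}, we prove in \S\ref{sec:sumihiro} the analytic form of Sumihiro's theorem.

\begin{theorem}\label{thm:sumihiro}
Every rigid variety with an action of $S$ has an admissible covering by $S$-invariant affinoid open subsets.
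\end{theorem}

There is no condition on the dimension or on the singularities. For example, the theorem applies to the nodal cubic, where the algebraic statement fails. The proof produces an affinoid subset which is stable under generic elements of $S$, glues its translates to an equivariant formal model, and shrinks this model around an invariant affine subvariety of the special fibre.

In \S\ref{sec:extension}, we deduce a substitute for the complexification of an action of a compact group. For a reductive group scheme over the valuation ring $\kcirc$, let $G$ be the analytification of its generic fibre and let $G^\circ\subset G$ be the generic fibre of its formal completion. Thus $T^\circ=S$.

\begin{theorem}\label{thm:extension}
Every action of $G^\circ$ on a proper rigid variety extends uniquely to an action of $G$. In particular, every action of $S$ on such a variety extends to $T$.
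\end{theorem}

We then turn to varieties of dimension $n$. A \emph{toric space} is a connected normal rigid variety of dimension $n$ with a faithful $S$-action. Isomorphisms of toric spaces are required to be equivariant. Let $N$ be the cocharacter lattice of $T$ and let $\Gamma\subset\R$ be the value group of $K$. A non-empty $\Gamma$-rational polyhedron $P\subset N_\R$ without lines defines a polyhedral domain $U_P$ in the sense of Rabinoff \cite{Rab}. In \S\ref{sec:affinoid} we show that there are no other affinoid examples.

\begin{theorem}\label{thm:affinoid}
Every affinoid toric space is isomorphic to a polyhedral domain $U_P$. The polyhedron $P$ is unique up to translation by $N_\Gamma$.
\end{theorem}

A subgroup $\Lambda\subset T(K)$ is a \emph{lattice} if the tropicalization map sends it injectively onto a discrete subgroup of $N_\R$, of any rank. Let $H_\Lambda$ be the real span of this subgroup. We call $(\Sigma,\Lambda)$ an \emph{admissible pair} if $\Lambda$ is a lattice, $\Sigma$ is a finite rational fan in $N_\R$, and the projection
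\[ |\Sigma|\longrightarrow N_\R/H_\Lambda \]
is bijective. The subspace $H_\Lambda$ need not be rational. Let $Y_\Sigma$ be the analytification of the toric variety of $\Sigma$. The classification is proved in \S\ref{sec:classification}.

\begin{theorem}\label{thm:classification}
The assignment $(\Sigma,\Lambda)\mapsto Y_\Sigma/\Lambda$ is a bijection from the admissible pairs onto the isomorphism classes of proper toric spaces.
\end{theorem}

The trivial fan gives the analytic tori, and the proper faces of an orthant give the diagonal Hopf varieties. As a consequence, a proper toric space is a complete toric variety if it has a fixed point or if its Berkovich space is simply connected (Corollary \ref{cor:algebraic}). The first of these statements is the non-archimedean counterpart of the theorem of Ishida and Karshon, with normal singularities allowed.

\begin{center}{\it Notation}\end{center}

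The valuation of $K$ is $v=-\log|\cdot|$, and $k$ is the residue field. We fix a basis of the character lattice $M={\rm Hom}(N,\Z)$ and write $\chi^m$ for the character of $m\in M$. The affinoid algebra of $S$ is $K\langle M\rangle$, and its reduction is the torus $\widetilde T=\Spec(k[M])$.

An action on $X$ is denoted by $a:S\times X\to X$, and $p:S\times X\to X$ is the projection. An open subset $U$ is \emph{invariant} if $a(S\times U)\subset U$. The action is \emph{faithful} if no subgroup scheme $\mu_\ell\subset S$ of prime order acts trivially.

In \S\ref{sec:prelim} and \S\ref{sec:sumihiro}, rigid varieties are viewed as adic spaces \cite{Hub}, so that every open covering is admissible. From \S\ref{sec:extension} on we use Berkovich spaces \cite{Ber90}, \cite{Ber93}. There, affinoid domains are strictly affinoid, and proper means compact, separated and without boundary. This agrees with Kiehl's notion \cite{Tem}. The cones of a fan are rational and contain no lines.

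\section{Formal open subsets and Gauss points}\label{sec:prelim}

In this section, $X$ is a rigid variety with an $S$-action. We collect some standard facts on reductions and weights. Then we study the generic translate of a point, which is where the construction in \S\ref{sec:sumihiro} takes place.

\begin{art}\label{identity}
Two quasi-compact open subsets with the same $K$-points are equal. We will also use the following \emph{identity principle}. Let $Z,V,X'$ be rigid varieties with $Z$ connected and normal. If two morphisms $Z\times V\to X'$ agree on $Z'\times V$ for a non-empty affinoid open subset $Z'\subset Z$, then they are equal. Indeed, their equalizer is a closed analytic subspace. It contains $Z\times\{y\}$ for each $y\in V(K)$ because $Z$ is irreducible \cite{Con}, and $Z\times V$ is reduced.
\end{art}

\begin{art}\label{formal}
Let $V$ be a reduced affinoid space with algebra $A$. The ring $A^\circ$ of power bounded elements is topologically of finite type over $\kcirc$ \cite[\S6.4.3]{BGR}. Hence $\Spf(A^\circ)$ is an admissible formal model of $V$, with special fibre the canonical reduction $\widetilde V$. A \emph{formal open subset} of $V$ is the preimage of a Zariski open subset of $\widetilde V$. It is quasi-compact and inherits a formal model from $\Spf(A^\circ)$.

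Let $W\subset V$ be formal open. A morphism from $W$ to a reduced affinoid space extends to these formal models, as it preserves power bounded functions. So the preimage of a formal open subset is formal open in $V$. Likewise, $\{|f|=1\}$ is formal open if $f\in\Ocal(W)$ is bounded by $1$.

The reduction of $S\times V$ is $\widetilde T\times\widetilde V$. For a formal open subset $W\subset S\times V$, let $\pr(W)\subset V$ be the formal open subset given by the image of $\widetilde W$ in $\widetilde V$. A point $y\in V(K)$ lies in $\pr(W)$ if and only if $(g,y)\in W$ for some $g\in S(K)$. In that case $(g,y)\in W$ for all $g$ reducing to a dense open subset of $\widetilde T$.
\end{art}

\begin{art}\label{weights}
Let $U\subset X$ be an invariant affinoid open subset with algebra $A$. For $f\in A$, write $f\circ a=\sum_m\chi^mf_m$. Then $f_m$ is \emph{homogeneous of weight $m$}, which means $f_m\circ a=\chi^mf_m$. Moreover,
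\[ f=\sum_m f_m,\qquad |f_m|_U\to0,\qquad |f|_U=\max_m|f_m|_U, \]
where $|\cdot|_U$ is the supremum norm.

Call $f_1,\dots,f_r\in A^\circ$ \emph{affinoid generators} if they define a surjection $K\langle z_1,\dots,z_r\rangle\to A$. This property is stable under small perturbations. Therefore, given any affinoid generators, finitely many of their homogeneous components are again affinoid generators.
\end{art}

\begin{art}\label{gauss}
For $x\in X$, the \emph{Gauss point} $\gamma_x\in S\times X$ is the point over $x$ with
\[ \Big|\sum_m c_m\chi^m\Big|(\gamma_x)=\max_m|c_m(x)|. \]
It is functorial in $X$. If $x$ lies in an affinoid open subset $V$, then $\gamma_x$ reduces to the generic point of the fibre of $\widetilde T\times\widetilde V$ over the reduction of $x$. So a formal open subset $W\subset S\times V$ contains $\gamma_x$ if and only if $x\in\pr(W)$.

We set $\tau(x):=a(\gamma_x)$. This is the generic translate of a valuation used in \cite{Sum}, or the product with the peaked point of $S$ in \cite[\S5.2]{Ber90}. We also need the involution $\iota(g,y):=(g^{-1},gy)$ of $S\times X$. It satisfies $p\circ\iota=a$.
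\end{art}

\begin{lemma}\label{lem:tau}
Let $x'\in X$ and $x=\tau(x')$.
\begin{itemize}
\item[(a)] For $g\in S(K)$, we have $\tau(gx')=gx=x$.
\item[(b)] We have $\iota(\gamma_x)=\gamma_x$ and $\tau(x)=x$. For every function $f$ defined near $x$, we have $|f\circ a|(\gamma_x)=|f(x)|$.
\item[(c)] An invariant open subset contains $x$ if and only if it contains $x'$.
\end{itemize}
\end{lemma}

\begin{proof}
Translation by $g$ on the first factor fixes $\gamma_{x'}$, which gives (a). If $U$ is invariant, then $\iota(S\times U)=S\times U$. Hence $a^{-1}(U)=S\times U$, which gives (c).

Let $\delta\in S\times S\times X$ be the Gauss point over $\gamma_{x'}$. By functoriality, the morphism $b(g,h,y):=(g,hy)$ maps $\delta$ to $\gamma_x$. The automorphism $\alpha(g,h,y):=(g^{-1},gh,y)$ permutes the characters of $S\times S$. So it fixes $\delta$ and preserves the value at $\delta$ of every function. As $\iota\circ b=b\circ\alpha$, the same holds for $\iota$ and $\gamma_x$. Now (b) follows from $p\circ\iota=a$.
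\end{proof}

For an affinoid open subset $V$ and a Laurent polynomial $Q\in\Ocal(V)^\circ[M]$ with one coefficient equal to $1$, we set
\[ W(V,Q):=\{|Q|=1\}\subset S\times V. \]
This is an affinoid formal open subset which contains $\gamma_y$ for every $y\in V$.

\begin{lemma}\label{lem:basis}
Every neighbourhood of $\gamma_x$ contains a set $W(V,Q)$ with $x\in V$. We may take for $V$ a rational subset of a given affinoid neighbourhood $V_0$ of $x$.
\end{lemma}

\begin{proof}
The neighbourhood contains a rational subset $\{|q_1|,\dots,|q_r|\le|q_0|\ne0\}$ of $S\times V_0$ containing $\gamma_x$. After a small perturbation, the $q_i$ are Laurent polynomials. Let $c$ be a coefficient of $q_0$ of largest value at $x$, and choose $\pi\in K^\times$ with $|\pi|\le|c(x)|$. Let $V\subset V_0$ be the locus where $\pi$ and all coefficients of all $q_i$ are bounded by $|c|$. Then $V$ and $Q:=q_0/c$ are as required.
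\end{proof}

\section{Invariant affinoid coverings}\label{sec:sumihiro}

Let $X$ be a rigid variety with an $S$-action. By Lemma \ref{lem:tau}(c), it is enough to find invariant affinoid neighbourhoods of the points in the image of $\tau$. We fix such a point $x$. Proposition \ref{prop:chunk} gives an affinoid neighbourhood which is stable under generic elements of $S$. In Proposition \ref{prop:model}, its translates are glued to an equivariant formal model. Two equivariant blow-ups then finish the proof of Theorem \ref{thm:sumihiro}.

\begin{prop}\label{prop:chunk}
There are an affinoid open neighbourhood $V$ of $x$ and a formal open subset $W\subset S\times V$ with $\gamma_x\in W$ and $a(W)\subset V$.
\end{prop}

\begin{proof}
Let $V_0$ be an affinoid open neighbourhood of $x$. Since $a(\gamma_x)=x$, two applications of Lemma \ref{lem:basis} give sets $W_1=W(V_1,Q_1)$ and $W_2=W(V_2,Q_2)$ with
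\[ x\in V_1\cap V_2,\qquad a(W_1)\subset V_0,\qquad a(W_2)\subset V_1, \]
and with $V_2$ rational in $V_0$. We write
\[ V_2=\{y\in V_0\mid |\pi|,|f_1(y)|,\dots,|f_r(y)|\le|f_0(y)|\} \]
with $f_i\in\Ocal(V_0)$ and $\pi\in K^\times$. Choose Laurent polynomials $P_i\in\Ocal(V_1)[M]$ and $d\ge0$ such that $f_i\circ a-P_i/Q_1^d$ has supremum norm less than $|\pi|$ on $W_1$, for $i=0,\dots,r$. For $y\in V_1$, let $\|P_i(y)\|$ be the largest value at $y$ of a coefficient of $P_i$. Evaluation at $\gamma_y\in W_1$ gives
\begin{equation}\label{eq:coeff}
\max\big(|\pi|,\|P_i(y)\|\big)=\max\big(|\pi|,|f_i\circ a|(\gamma_y)\big).
\end{equation}
By Lemma \ref{lem:tau}(b), we have $|f_i\circ a|(\gamma_x)=|f_i(x)|$. As $x\in V_2$, we get $\|P_0(x)\|=|f_0(x)|\ge|\pi|$ and $\|P_i(x)\|\le\|P_0(x)\|$. Let $c$ be a coefficient of $P_0$ with $|c(x)|=\|P_0(x)\|$. Then
\[ V:=\{y\in V_1\mid |\pi|,\|P_0(y)\|,\dots,\|P_r(y)\|\le|c(y)|\} \]
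is a rational subset of $V_1$ containing $x$.

Consider the formal open subset $W_3:=\{|Q_1|=|P_0/c|=1\}$ of $S\times V$. It satisfies $\pr(W_3)=V$. On $W_3$ we have $|f_0\circ a|=|c|\ge|\pi|$ and $|f_i\circ a|\le|c|$, so $a(W_3)\subset V_2$. We therefore have a morphism
\[ S\times W_3\longrightarrow S\times V_2,\qquad (g,h,y)\longmapsto(gh^{-1},hy). \]
The preimage of $W_2$ is formal open in $S\times S\times V$. Let $W_4\subset S\times V$ be its projection along the variable $h$, as in \ref{formal}. From $\pr(W_3)=V$ and $\pr(W_2)=V_2$ we get $\pr(W_4)=V$. In particular, $\gamma_x\in W_4$.

Let $(g,y)$ be a $K$-point of $W_4$. For a suitable $h\in S(K)$, we have $gy=(gh^{-1})(hy)\in a(W_2)\subset V_1$. This proves $a(W_4)\subset V_1$. By Lemma \ref{lem:tau}(a), we have $\tau(gy)=\tau(y)$, so the right hand side of \eqref{eq:coeff} is the same real number for $gy$ and for $y$. It follows that
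\begin{equation}\label{eq:translate}
\max\big(|\pi|,\|P_i(gy)\|\big)\le|c(y)|\qquad(i=0,\dots,r).
\end{equation}
Thus the function $u:=(c\circ a)/(c\circ p)$ is bounded by $1$ on $W_4$, and $W:=\{|u|=1\}$ is formal open in $S\times V$. It contains $\gamma_x$ by Lemma \ref{lem:tau}(b). For a $K$-point $(g,y)$ of $W$ we have $|c(gy)|=|c(y)|$, and \eqref{eq:translate} shows that $gy\in V$.
\end{proof}

The next step adapts Weil's method of gluing translates \cite{Wei}.

\begin{prop}\label{prop:model}
The point $x$ has a quasi-compact invariant open neighbourhood $U$ with a separated admissible formal model $\Ufrak$ on which $\Spf(\kcirc\langle M\rangle)$ acts, extending the action on $U$.
\end{prop}

\begin{proof}
Let $V$ and $W$ be as in Proposition \ref{prop:chunk}. Since $\iota$ maps $W$ to $S\times V$, the set $W':=W\cap\iota^{-1}(W)$ is formal open in $S\times V$. It is stable under $\iota$ and contains $\gamma_x$. Put $V':=\pr(W')$. Then $x\in V'$ and $a(W')=p(\iota(W'))\subset V'$. For $h\in S(K)$, the set $V_h:=\{y\mid(h,y)\in W'\}$ is formal open in $V$. It is contained in $V'$, and so is $hV_h$.

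We claim that $V'\cap g^{-1}V'$ is formal open in $V$ for every $g\in S(K)$. Let $y$ be one of its $K$-points. By \ref{formal}, there is an $h\in S(K)$ such that both $(h,y)$ and $(hg^{-1},gy)$ lie in $W'$. Applying $\iota$ to the second point, we get $(gh^{-1},hy)\in W'$. So $y$ lies in the formal open subset $V_h\cap h^{-1}V_{gh^{-1}}$, which is contained in $V'\cap g^{-1}V'$. The union of these formal open subsets has the same $K$-points as $V'\cap g^{-1}V'$, and the claim follows.

By the claim and \ref{formal}, the formal models of the translates $gV'$ glue to an admissible formal model $\Ufrak$ of $U:=\bigcup_{g\in S(K)}gV'$. As $\widetilde T\times\widetilde V$ is noetherian, $S\times V'$ is covered by finitely many of the formal open subsets $(g_j,1)W'$ with $g_j\in S(K)$. For every $g\in S(K)$, the morphism $a$ maps $(g_j,g)W'$ into $g_jgV'$. This shows that $U=\bigcup_jg_jV'$ is quasi-compact and invariant. By \ref{formal}, it also shows that $a$ extends to the formal models. The extension is an action because this is true on generic fibres. Finally, $\Ufrak$ is separated because $U$ is \cite[Proposition 4.7]{BL}.
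\end{proof}

We call such a model \emph{equivariant}. A coherent open ideal $\Ical$ on it is \emph{invariant} if its inverse image ideals under $a$ and $p$ coincide. Since $p$ is flat, the admissible blow-up of an invariant ideal is again an equivariant model.

\begin{lemma}\label{lem:lift}
Let $\Ufrak$ be an equivariant model. Every coherent ideal $I$ on the special fibre $\Ufrak_s$ which is stable under $\widetilde T(k)$ is the image of an invariant coherent open ideal on $\Ufrak$.
\end{lemma}

\begin{proof}
As $\widetilde T$ is reduced and $k$ is algebraically closed, the subscheme $V(I)$ has the same preimage under $a$ and $p$. We have $k=\varinjlim\kcirc/\pi$, where $0<|\pi|<1$ and $|\pi|\to1$. The schemes $\Ufrak\otimes\kcirc/\pi$ are of finite presentation over $\kcirc/\pi$. By \cite[\S8.6]{EGA}, $V(I)$ comes from a finitely presented closed subscheme of $\Ufrak\otimes\kcirc/\pi$, and the two preimages of this subscheme agree once $|\pi|$ is close enough to $1$. Its ideal in $\Ocal_\Ufrak$ has the required properties.
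\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumihiro}]
Let $\Ufrak$ be as in Proposition \ref{prop:model}. Let $y$ be the generization of $x$ of rank one, and let $Z\subset\Ufrak_s$ be the reduced closure of its reduction $\red(y)$. By Lemma \ref{lem:tau}(a), the group $S(K)$ fixes $x$ and hence $y$. So $Z$ is an invariant subvariety, and it contains $\red(x)$.

We first make $Z$ normal. Let $\mathfrak c\subset\Ocal_Z$ be the conductor of the normalization, and let $\overline{\mathfrak c^j}$ be the integral closure of $\mathfrak c^j$ on the normalization. The normal algebra $\bigoplus_j\overline{\mathfrak c^j}$ is finite over the Rees algebra of $\mathfrak c$. So for large and divisible $d$, the ideal $J:=\overline{\mathfrak c^d}$ is contained in $\mathfrak c$ and satisfies $J^j=\overline{\mathfrak c^{dj}}$ for all $j\ge1$. Thus $J$ is a non-zero invariant ideal of $\Ocal_Z$ whose blow-up is normal. We lift the preimage of $J$ in $\Ocal_{\Ufrak_s}$ by Lemma \ref{lem:lift} and blow up the lift. On the new equivariant model, the closure of $\red(y)$ is the blow-up of $Z$ in $J$. So we may assume that $Z$ is normal.

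By Sumihiro's theorem over $k$ \cite{Sum}, the point $\red(x)$ has an invariant affine open neighbourhood $Z_0$ in $Z$. After removing $Z\setminus Z_0$ from $\Ufrak$, we may assume that $Z$ is affine.

Let $\Ical$ be an invariant lift of the ideal of $Z$, with generators $b_1,\dots,b_s$ near $\red(x)$. Then $|b_j(y)|<1$. Choose $\pi\in K$ with $|b_j(y)|<|\pi|<1$ for all $j$. This implies $|b_j(x)|\le|\pi|$. Let $\Ufrak'$ be the open part of the blow-up of $\Ical+(\pi)$ on which $\pi$ generates this ideal. It is invariant and affine over $\Ufrak$, and its generic fibre $U'$ is an open neighbourhood of $x$.

Since $\Ical\Ocal_{\Ufrak'}\subset\pi\Ocal_{\Ufrak'}$, the affine morphism $\Ufrak'_s\to\Ufrak_s$ factors through $Z$. Hence $\Ufrak'_s$ is affine. A thickening of an affine scheme is affine \cite[Tag 06AD]{Stacks}, so $\Ufrak'$ is an affine formal scheme. Therefore $U'$ is an invariant affinoid open neighbourhood of $x$.
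\end{proof}

\section{Extension of the action}\label{sec:extension}

From now on we work with Berkovich spaces. In this section, $X$ is a proper rigid variety with an $S$-action. We show that every invariant affinoid domain can be enlarged invariantly. This forces the homogeneous components of a function to decay exponentially, so the action extends to a neighbourhood of $S$ in $T$. Theorem \ref{thm:extension} then follows from the identity principle.

\begin{art}\label{interior}
Let $V$ be an affinoid domain in a space without boundary. Then the topological interior of $V$ is its intrinsic interior ${\rm Int}(V)$ \cite[\S1.5]{Ber93}. An affinoid domain $U\subset V$ lies in ${\rm Int}(V)$ if and only if $\Ocal(V)$ has affinoid generators $f_i$ with $|f_i|_U<1$ \cite[\S2.5]{Ber90}.

We use the following theorem of Temkin \cite[Theorem 5.1]{Tem}, proved earlier by L\"utkebohmert \cite{Lut} over discretely valued fields. \emph{An affinoid domain $U$ in a separated space without boundary has an affinoid neighbourhood in which $U$ is a Weierstrass domain.}
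\end{art}

\begin{prop}\label{prop:enlarge}
Every invariant affinoid domain $U\subset X$ has an invariant affinoid neighbourhood $U^+$.
\end{prop}

\begin{proof}
By \ref{interior}, there are an affinoid neighbourhood $U_0$ of $U$ and finitely many $h_j\in\Ocal(U_0)$ with $U=\{|h_j|\le1\}$. The sets $\{|h_j|\le\rho\}$ with $\rho>1$ form a basis of neighbourhoods of $U$. As $p$ is topologically proper, we find affinoid neighbourhoods $U_2\subset U_1\subset U_0$ of $U$ with $a(S\times U_1)\subset U_0$ and $a(S\times U_2)\subset U_1$.

Write $h_j\circ a=\sum_m\chi^mh_{j,m}$ with $h_{j,m}\in\Ocal(U_1)$ tending to zero. Then $h_j=\sum_mh_{j,m}$ on $U_1$ and $|h_{j,m}|_U\le1$. Associativity gives $h_{j,m}\circ a=\chi^mh_{j,m}$ on $S\times U_2$. Let $f_1,\dots,f_r$ be the finitely many $h_{j,m}$ with $|h_{j,m}|_{U_1}>1$. Then $U=\{y\in U_1\mid|f_i(y)|\le1\text{ for all }i\}$. For $\rho\in|K^\times|$ with $\rho>1$, the set
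\[ U^+:=\{y\in U_1\mid|f_i(y)|\le\rho\text{ for all }i\} \]
is an affinoid neighbourhood of $U$. By compactness, it lies in $U_2$ if $\rho$ is close to $1$. Then $a(S\times U^+)\subset U_1$ and $|f_i\circ a|=|f_i\circ p|$ on $S\times U^+$. So $U^+$ is invariant.
\end{proof}

For $r\in\Gamma$ with $r>0$, let $T_r:=\{e^{-r}\le|t_i|\le e^r,\ i=1,\dots,n\}\subset T$.

\begin{lemma}\label{lem:overconvergent}
For some $\ve>0$, the morphism $a$ extends to a morphism $a_\ve:T_\ve\times X\to X$.
\end{lemma}

\begin{proof}
Let $U\subset U^+$ be as in Proposition \ref{prop:enlarge}. By \ref{interior} and \ref{weights}, the algebra $\Ocal(U^+)$ has homogeneous affinoid generators $g_1,\dots,g_s$ with $|g_i|_U\le\theta$ for some $0<\theta<1$. Let $\|\cdot\|$ be the $\ell^1$-norm on $M$, and let $D>0$ bound the norms of the weights of the $g_i$.

By the open mapping theorem, there is a constant $C$ such that every $f\in\Ocal(U^+)$ is a power series in the $g_i$ with coefficients bounded by $C|f|_{U^+}$. If $f$ is homogeneous of weight $m$, then we may discard all monomials of other weights. The remaining ones have degree at least $\|m\|/D$. Hence, for arbitrary $f$,
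\[ |f_m|_U\le C\,\theta^{\|m\|/D}\,|f_m|_{U^+}. \]
The supremum norm of $\chi^m$ on $T_\ve$ is $e^{\ve\|m\|}$. So if $e^\ve\theta^{1/D}\le1$, then $f\circ a=\sum_m\chi^mf_m$ converges on $T_\ve\times U$. This gives a bounded homomorphism $\Ocal(U^+)\to\Ocal(T_\ve\times U)$, and thus an extension $T_\ve\times U\to X$ of $a$.

By Theorem \ref{thm:sumihiro}, finitely many such $U$ cover $X$. For a common $\ve$, the extensions glue by \ref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By \ref{identity}, a morphism $G\times X\to X$ extending the action of $G^\circ$ is unique and is an action. It remains to construct one.

Assume first that $G=T$. Suppose that $a$ extends to $a_r:T_r\times X\to X$ for some $r\ge\ve$. Finitely many translates $cT_r$ with $c\in T_\ve(K)$ cover $T_{r+\ve}$. On $cT_r\times X$, consider the morphism
\[ (t,x)\longmapsto a_\ve\big(c,a_r(c^{-1}t,x)\big). \]
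It restricts to $a$ on $S\times X$. Indeed, the equation $a_\ve(c,a_\ve(c^{-1}s,x))=sx$ holds for $(c,s)\in S\times S$, and hence on $T_\ve\times S$ by \ref{identity}. Two of the translates intersect in a polyannulus containing $S$, so these morphisms glue by \ref{identity}. By induction, $a$ extends to all of $T\times X$.

In general, the reductive group scheme is split because $K$ is algebraically closed. Choose a split maximal torus and a Borel subgroup over $\kcirc$. Let $T$ and $U_\pm$ be the analytifications of the torus and of the two opposite unipotent subgroups, and put $U_\pm^\circ:=U_\pm\cap G^\circ$. We know that $T$ acts on $X$. For $u\in U_+^\circ$, the equation
\[ u\cdot x=t^{-1}\cdot\big((tut^{-1})\cdot(t\cdot x)\big) \]
holds for $t\in S$. By \ref{identity}, it holds on the connected domain of all $t\in T$ with $|\alpha(t)|\le1$ for every positive root $\alpha$. For a $K$-point $t$ of this domain, the right hand side is defined for all $u$ in the polydisc $t^{-1}U_+^\circ t$. These polydiscs exhaust $U_+$. By \ref{identity}, we obtain a morphism $U_+\times X\to X$ extending the action of $U_+^\circ$. The same applies to $U_-$.

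Composing the three morphisms, we get $b:\Omega\times X\to X$ for the big cell $\Omega=U_-TU_+$. It agrees with the given action over the formal open subset $\Omega^\circ=U_-^\circ SU_+^\circ$ of $G^\circ$. The translates $g\Omega$ with $g\in G^\circ(K)$ cover $G$, since $G^\circ(K)$ is Zariski dense. The morphism $(h,x)\mapsto g\cdot b(g^{-1}h,x)$ on $g\Omega\times X$ agrees with the given action over $g\Omega^\circ$. As $g\Omega\cap g'\Omega$ is connected and $g\Omega^\circ\cap g'\Omega^\circ$ is non-empty, these morphisms glue by \ref{identity}. Their union extends the action of $G^\circ$, again by \ref{identity}.
\end{proof}

\section{The polyhedron of an affinoid toric space}\label{sec:affinoid}

In this section we recall polyhedral domains and prove Theorem \ref{thm:affinoid}. The polyhedron is read off from the weights and valuations of homogeneous generators, as for affine toric varieties over a valuation ring in \cite[\S4]{GS}. Here we must first find an open orbit.

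\begin{art}\label{trop}
Let $\Sigma$ be a fan, possibly infinite. The tropicalization map $\trop:T\to N_\R$ extends to a proper surjective map $\trop:Y_\Sigma\to N_\Sigma$ (see \cite[\S3]{Pay}, \cite{Rab}). The space $N_\Sigma$ is locally compact and Hausdorff. It contains $N_\R$ as a dense open subset, and $N_\R$ acts on it by translations. It is covered by the open subsets
\[ N_\sigma={\rm Hom}(\sigma^\vee\cap M,\R\cup\{\infty\})\qquad(\sigma\in\Sigma), \]
and on $Y_\sigma$ we have $\trop(y)(m)=-\log|\chi^m(y)|$. The map $\tau$ of \ref{gauss} is the composition of $\trop$ with the continuous section which sends $\omega\in N_\sigma$ to the seminorm $\sum c_m\chi^m\mapsto\max|c_m|e^{-\omega(m)}$.
\end{art}

\begin{art}\label{polyhedral}
A polyhedron is \emph{$\Gamma$-rational} if it has the form
\[ P=\{\omega\in N_\R\mid\langle m_i,\omega\rangle+v(c_i)\ge0,\ i=1,\dots,r\} \]
with $m_i\in M$ and $c_i\in K^\times$. Assume that $P$ is non-empty and contains no line. Let $\sigma$ be its recession cone and let $\overline P$ be its closure in $N_\sigma$. The \emph{polyhedral domain} of $P$ is
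\[ U_P:=\trop^{-1}(\overline P)=\{y\in Y_\sigma\mid|c_i\chi^{m_i}(y)|\le1,\ i=1,\dots,r\}. \]
By \cite[\S6]{Rab}, it is an affinoid domain in $Y_\sigma$. Its algebra is the completion of $K[\sigma^\vee\cap M]$ for the norm $\|\sum b_m\chi^m\|=\max|b_m|e^{-\min_P m}$. This algebra is a domain, since the points of $P$ define multiplicative norms on it. So $U_P$ is an affinoid toric space.
\end{art}

\begin{proof}[Proof of Theorem \ref{thm:affinoid}]
Let $U$ be an affinoid toric space with algebra $A$. Choose non-zero homogeneous affinoid generators $f_1,\dots,f_r$ of $A$. Their weights $m_1,\dots,m_r$ generate $M$, because the action is faithful. As $A$ is a domain, there is a point $x_0\in U(K)$ at which no $f_i$ vanishes.

On the invariant affinoid domain $U':=\{|f_i|=|f_i(x_0)|\text{ for all }i\}$, the functions $f_i/f_i(x_0)$ are units of absolute value $1$. Laurent monomials in them whose weights form the basis of $M$ define an equivariant morphism $e:U'\to S$. Hence $U'\cong S\times e^{-1}(1)$. Since $U'$ is reduced of dimension $n$, the fibre $e^{-1}(1)$ is a finite set of reduced points. So the orbit map of $x_0$ identifies $S$ with an affinoid domain in $U$.

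By \ref{identity}, restriction to this orbit embeds $A$ into $K\langle M\rangle$. It sends $f_i$ to $c_i\chi^{m_i}$ with $c_i=f_i(x_0)$. Let $P$ be the polyhedron defined by the $m_i$ and $c_i$ as in \ref{polyhedral}. It contains $0$ and no line.

Let $Z$ be the analytification of the closed subvariety $\Spec(K[c_1\chi^{m_1},\dots,c_r\chi^{m_r}])$ of $\mathbb A^r$, and let $\mathbb B$ be the closed unit polydisc in $\mathbb A^r$. The normalization of $Z$ is $Y_\sigma$, since normalization commutes with analytification \cite{Con}. So the normalization of $Z\cap\mathbb B$ is $U_P$, and $Z\cap\mathbb B$ is reduced and irreducible of dimension $n$. The $f_i$ embed $U$ as a closed subspace of $Z\cap\mathbb B$ of the same dimension. Therefore $U=Z\cap\mathbb B$. As $U$ is normal, we get $U\cong U_P$.

The non-zero weight spaces of $\Ocal(U_P)$ are the lines $K\chi^m$ with $m\in\sigma^\vee\cap M$. So an equivariant isomorphism between polyhedral domains rescales the characters, which means that it is translation by a point of $T(K)$. This translates the polyhedron by an element of $N_\Gamma$.
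\end{proof}

\section{Proof of the classification}\label{sec:classification}

We first characterize admissible pairs by the action of the lattice on $N_\Sigma$, and we construct the quotients $Y_\Sigma/\Lambda$. Then we uniformize an arbitrary proper toric space. As in the complex case \cite[\S\S3--4]{IK}, local charts are spread out by the action of $T$, and the fan is detected by limits of one-parameter subgroups. The spread out charts are no longer injective, and this accounts for the lattice.

\begin{lemma}\label{lem:admissible}
Let $\Sigma$ be a fan, possibly infinite, and let $\Lambda$ be a lattice. Then $(\Sigma,\Lambda)$ is admissible if and only if $\Lambda$ acts properly discontinuously on $N_\Sigma$ with compact quotient.
\end{lemma}

\begin{proof}
The second condition means that $H:=H_\Lambda$ acts properly and cocompactly. Let $q:N_\R\to N_\R/H$ be the projection, and let $B_r\subset N_\R$ be the closed ball of radius $r$. For a finite subfan $\Sigma_0$, the closure $C(\Sigma_0,r)$ of $|\Sigma_0|+B_r$ in $N_\Sigma$ is compact. The interiors of these sets exhaust $N_\Sigma$. Indeed, each point of $N_\sigma$ has a neighbourhood on which finitely many generators of $\sigma^\vee$ are bounded below, and the points of $N_\R$ in this neighbourhood have bounded distance from $\sigma$.

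Suppose that $H$ acts properly and cocompactly. Let $\omega,\omega'\in|\Sigma|$ with $h:=\omega-\omega'\in H$. The rays through $\omega$ and $\omega'$ lie in a compact set $C$, and $C$ meets $C+th$ for all $t>0$. So $h=0$, and $q$ is injective on $|\Sigma|$. By cocompactness, $N_\R=H+|\Sigma_0|+B_r$ for some $\Sigma_0$ and $r$. The set $q(|\Sigma_0|)$ is closed and stable under positive scaling, so it equals $N_\R/H$. Injectivity now gives $\Sigma=\Sigma_0$.

Conversely, suppose that the pair is admissible, and put $C_r:=C(\Sigma,r)$. The inverse of $q:|\Sigma|\to N_\R/H$ is linear on each of finitely many closed cones, hence Lipschitz. Given $r$, choose $r'$ with $C_r$ in the interior of $C_{r'}$. If $h\in H$ and $C_r$ meets $C_r+h$, then $C_{r'}$ meets $C_{r'}+h$ in a point of $N_\R$. So $h\in\omega-\omega'+B_{2r'}$ with $\omega,\omega'\in|\Sigma|$. Then $q(\omega)-q(\omega')$ is bounded in terms of $r$, and hence so are $\omega-\omega'$ and $h$. This proves that the action is proper. Consequently $H+C_0$ is closed. It contains $N_\R$, so it is all of $N_\Sigma$.
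\end{proof}

\begin{art}\label{quotient}
Let $(\Sigma,\Lambda)$ be admissible. As $\Lambda$ is torsion free, Lemma \ref{lem:admissible} shows that every point of $N_\Sigma$ has an open neighbourhood which is disjoint from its non-trivial translates. The preimages of these neighbourhoods in $Y_\Sigma$ glue to an analytic space $Y_\Sigma/\Lambda$, and $Y_\Sigma\to Y_\Sigma/\Lambda$ is a local isomorphism. So the quotient is connected, normal and without boundary. It is compact because $\trop$ is proper. It is separated because the graphs of the elements of $\Lambda$ form a locally finite family of disjoint closed subspaces of $Y_\Sigma\times Y_\Sigma$. The orbit of the unit under $S$ is isomorphic to $S$. Hence $Y_\Sigma/\Lambda$ is a proper toric space.
\end{art}

\begin{art}\label{setup}
Now let $X$ be any proper toric space. By Theorem \ref{thm:extension}, the torus $T$ acts on $X$. The action of $S$ on a non-empty invariant affinoid domain $U$ is again faithful. To see this, suppose that $\mu_\ell\subset S$ acts trivially on $U$. The equalizer of $a,p:\mu_\ell\times X\to X$ is defined by a coherent submodule of the free $\Ocal_X$-module $\Ocal(\mu_\ell)\otimes\Ocal_X$. This submodule vanishes on $U$, and hence everywhere, as $X$ is reduced and irreducible. This contradicts faithfulness on $X$.

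The connected components of $U$ are invariant. By Theorem \ref{thm:affinoid}, they are polyhedral domains.
\end{art}

\begin{prop}\label{prop:charts}
Every point $z\in X$ lies in the image of a $T$-equivariant local isomorphism $\varphi:Y_\sigma\to X$, for some cone $\sigma$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:sumihiro}, Proposition \ref{prop:enlarge} and \ref{setup}, there is an $S$-equivariant isomorphism $\psi$ from a polyhedral domain $U_P\subset Y_\sigma$ onto an affinoid neighbourhood of $\tau(z)$. By Lemma \ref{lem:tau}(c), we have $z=\psi(y)$ for some $y\in U_P$. Let $\Omega$ be the interior of $\overline P$ in $N_\sigma$ and put $D:=\trop^{-1}(\Omega)$. By \ref{interior}, the morphism $\psi$ restricts to an open immersion on $D$, and $\tau(y)$ is an interior point of $U_P$ in $Y_\sigma$. By the continuity of the section in \ref{trop}, we get $y\in D$. In particular, $P$ has non-empty interior.

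The set $E:=\{(t,w)\in T\times D\mid tw\in D\}$ is open in $T\times Y_\sigma$. It is connected, since its dense subset $E\cap(T\times T)$ is the preimage of a convex set under tropicalization. The equation $\psi(tw)=t\psi(w)$ holds on $S\times D$, and therefore on $E$ by \ref{identity}. It follows that the open immersions
\[ cD\longrightarrow X,\qquad cw\longmapsto c\,\psi(w)\qquad(c\in T(K)) \]
agree on overlaps.

The sets $cD$ cover $Y_\sigma$. Indeed, write $P$ as in \ref{polyhedral} with all $m_i\ne0$. Then $D$ contains the locus where $|c_i\chi^{m_i}|<1$ for all $i$. Given $w\in Y_\sigma$, choose $\omega\in N_\R$ which agrees with $\trop(w)$ on the characters not vanishing at $w$. As $N_\Gamma$ is dense in $N_\R$, there is a $c\in T(K)$ with $\omega-\trop(c)$ in the interior of $P$. Then $c^{-1}w\in D$.

We obtain a local isomorphism $\varphi:Y_\sigma\to X$ with $\varphi(y)=z$. It is $T$-equivariant by \ref{identity}.
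\end{proof}

\begin{art}\label{fan}
For $\varphi$ as in Proposition \ref{prop:charts}, the set $\varphi(T)$ is open and dense in the image of $\varphi$. So if the images of two such morphisms meet, then the two images of $T$ have a common $K$-point, and the restrictions to $T$ differ by a translation. As $X$ is connected, we may normalize all these morphisms so that they restrict to the same orbit map
\[ o:T\longrightarrow X,\qquad t\longmapsto tx_0. \]
Let $\Sigma(X)$ be the set of all rational cones $\sigma$ without lines such that $o$ extends to a local isomorphism $\varphi_\sigma:Y_\sigma\to X$. Let $\Lambda(X)\subset T(K)$ be the stabilizer of $x_0$. The orbit $o(T)$ is dense, so $\Lambda(X)$ is the kernel of the action of $T(K)$. Neither $\Sigma(X)$ nor $\Lambda(X)$ depends on the choice of $x_0$ in this orbit.
\end{art}

\begin{lemma}\label{lem:fan}
The set $\Sigma(X)$ is a fan, possibly infinite.
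\end{lemma}

\begin{proof}
It is closed under taking faces. So we only have to show that $\sigma=\sigma'$ if the relative interiors of $\sigma,\sigma'\in\Sigma(X)$ meet. In that case, they contain a common element $\lambda$ of $N$. For $s\to0$, the point $\lambda(s)$ converges to a $K$-point $y$ of the closed orbit of $Y_\sigma$, and to a $K$-point $y'$ of the closed orbit of $Y_{\sigma'}$. As $X$ is separated, $\varphi_\sigma(y)=\varphi_{\sigma'}(y')$.

Hence there are connected open neighbourhoods $B$ of $y$ and $B'$ of $y'$ which map isomorphically onto the same open subset of $X$. Let $\theta:B\to B'$ be the induced isomorphism. It fixes $\lambda(s)$ for small $s\in K^\times$. Since $o$ is a local isomorphism, $\theta$ is the identity near such a point.

Let $m\in(\sigma')^\vee\cap M$ and write $m=m_1-m_2$ with $m_1,m_2\in\sigma^\vee\cap M$. By \ref{identity}, we have $\chi^{m_2}\cdot\theta^*\chi^m=\chi^{m_1}$ on $B$. The analytic local ring at $y$ is faithfully flat over the algebraic one, so the rational function $\chi^m$ is regular at $y$. Every invariant prime divisor of $Y_\sigma$ passes through $y$, and thus $m\in\sigma^\vee$. By symmetry, $\sigma=\sigma'$.
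\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $X$ be a proper toric space. Put $\Sigma:=\Sigma(X)$, $\Lambda:=\Lambda(X)$ and $Y:=Y_\Sigma$. The morphisms $\varphi_\sigma$ glue to an equivariant local isomorphism $\varphi:Y\to X$. It is surjective by Proposition \ref{prop:charts}.

Consider the closed subspace $R:=Y\times_XY$ of $Y\times Y$. Both projections $R\to Y$ are separated local isomorphisms. The graph of each $\lambda\in\Lambda$ is a section of the first projection, so it is a connected component of $R$. The open subset $R\cap(T\times T)$ is dense in $R$, and its $K$-points are the pairs $(t,\lambda t)$ with $\lambda\in\Lambda$. Hence $R$ is the disjoint union of these graphs.

For a compact set $C\subset Y$, the points of $R$ with both projections in $C$ form a compact set, which meets only finitely many components. So $\lambda C$ meets $C$ for only finitely many $\lambda\in\Lambda$. Taking $C=T_r$, we see that $\trop(\Lambda)$ is discrete. Faithfulness gives $\Lambda\cap S(K)=\{1\}$, so $\Lambda$ is a lattice. As $X$ is compact and $\varphi$ is open, the $\Lambda$-translates of some compact set cover $Y$. The map $\trop:Y\to N_\Sigma$ is proper, surjective and equivariant. Therefore $\Lambda$ acts properly discontinuously on $N_\Sigma$ with compact quotient, and $(\Sigma,\Lambda)$ is admissible by Lemma \ref{lem:admissible}.

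The induced morphism $Y/\Lambda\to X$ is a surjective local isomorphism. By the description of $R$ it is a monomorphism, and hence an isomorphism. Together with \ref{quotient}, this shows that the assignment in the theorem is well defined and surjective.

By \ref{identity}, an isomorphism of proper toric spaces is $T$-equivariant, so it preserves $\Sigma(X)$ and $\Lambda(X)$. If $X=Y_\Sigma/\Lambda$ for an admissible pair, then $\Lambda(X)=\Lambda$ and $\Sigma\subset\Sigma(X)$. The supports of both fans map bijectively onto $N_\R/H_\Lambda$, so $\Sigma=\Sigma(X)$. This proves injectivity.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $X$ be a proper toric space. If $S$ fixes a $K$-point of $X$, or if the Berkovich space of $X$ is simply connected, then $X$ is isomorphic to the analytification of a complete normal toric variety.
\end{corollary}

\begin{proof}
Write $X=Y_\Sigma/\Lambda$. It is enough to show that $\Lambda$ is trivial, because admissibility then says that $\Sigma$ is complete. The map $Y_\Sigma\to X$ is a connected topological covering with group $\Lambda$, which settles the second case. In the first case, the fibre over the fixed point is discrete and $S$ is connected. So $Y_\Sigma$ has a fixed point, and $\Sigma$ contains a cone of dimension $n$. This cone injects into $N_\R/H_\Lambda$, and hence $H_\Lambda=0$.
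\end{proof}

\end{document}
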